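\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\Ent}{\mathrm H}

\begin{document}

\title[Normal Graphs]{Study of Normal Graphs via Visitable Vertices:\\
Almost No Graph Is Normal,\\ and Normality Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1973, J.~K\"orner introduced normal graphs, an extension of perfect graphs that comes from information theory. A graph is normal when its vertices can be covered by cliques, and also by stable sets, so that each of these cliques meets each of these stable sets. Random regular graphs of fixed degree are known to be normal, and certain sparse random graphs are known not to be. We settle the case of a typical graph.
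We read a normal cover as a behaviour, in the sense of Ludics, in which every vertex is visitable, a term that C.~Fouquer\'e and M.~Quatrini use for paths. We look for the further visits that a given set of visits imposes. We prove that, for every fixed $0<p<1$, the random graph $G(n,p)$ is not normal with probability tending to $1$, and that $n^{1-o(1)}$ vertices must be deleted to make it normal.
We then use the same test to prove that deciding normality is NP-complete, even for triangle-free graphs of maximum degree at most $9$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Normal graphs were introduced by J.~K\"orner~\cite{Kor73}, who proved that every perfect graph is normal. A graph is \emph{normal} if it has a family of cliques and a family of stable sets, each covering all the vertices, such that every clique of the first family meets every stable set of the second. The notion arose in two-step source coding~\cite{KL73} and has an exact counterpart in graph entropy. For every graph $G$ and every probability distribution $\pi$ on its vertices,
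\begin{equation}\label{eq:entropy}
\Ent(G,\pi)+\Ent(\overline G,\pi)\ \geq\ \Ent(\pi).
\end{equation}
Equality holds for all $\pi$ exactly when $G$ is perfect, and it holds for some nowhere vanishing $\pi$ exactly when $G$ is normal (see~\cite{CKLMS90} and the survey~\cite{Sim95}).

Normality is not inherited by induced subgraphs. For instance, attaching a pendant vertex to each vertex of a graph always gives a normal graph. A small subgraph therefore never refutes normality by its mere presence, and proving that a large graph is not normal requires an argument about all its covers.

\subsection{Normal Graphs and Ludics}
In Ludics, the theory of J.-Y.~Girard~\cite{Gir01}, a type is a set of designs equal to its bi-orthogonal, called a behaviour. C.~Fouquer\'e and M.~Quatrini~\cite{FQ18} present a design as a clique of paths and describe a behaviour by its \emph{visitable} paths, those that occur in some interaction. A graph gives a similar picture:
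\begin{itemize}
\item a vertex plays the role of a path;
\item a clique is a design, and a stable set is a counter-design;
\item a clique and a stable set are orthogonal when they meet, and their unique common vertex is the path visited by the interaction.
\end{itemize}
Orthogonality by intersection is familiar from the totality spaces of R.~Loader~\cite{Loa94}. Under this reading, a graph is normal exactly when its vertex set is the set of visitable vertices of some behaviour. This is the question that~\cite{FQ18} answers for sets of paths, under the name of ludicability.

Graphs have no prefix order and no daimon, so no theorem of~\cite{FQ18} applies to them. We borrow its vocabulary, and our argument resembles it on two points. The first is that visitability is decided by one canonical test, built from the path itself. The second is that a set of visitable paths must be saturated: some visits impose others, and a candidate set is refuted by exhibiting an imposed visit that is impossible.

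\subsection{Earlier Work on Normal Graphs}
C.~De~Simone and J.~K\"orner~\cite{DSK99} characterized the triangle-free normal graphs by a condition on edge covers. They conjectured that every graph without an induced $C_5$, $C_7$ or $\overline{C_7}$ is normal. Z.~Patakfalvi~\cite{Pat08} proved that line graphs of cubic graphs are normal. S.~S.~Changiz Rezaei, S.~A.~Hosseini and B.~Mohar~\cite{CHM} proved that graphs of bounded degree and large enough odd girth are normal, and that random regular graphs of fixed degree are normal with high probability.

The work closest to ours is that of A.~Harutyunyan, L.~Pastor and S.~Thomass\'e~\cite{HPT21}. They disproved the conjecture with a graph of girth at least $8$, obtained from a random graph with edge probability $n^{-9/10}$. There the cliques of a cover are single edges. In a dense random graph they may have logarithmic size. D.~Gajser and B.~Mohar~\cite{GM18} showed that this size is no obstruction by itself: some normal graphs on $n$ vertices have clique number and stability number $\Theta(\log n)$.

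E.~Boros, V.~Gurvich and M.~Milani\v c~\cite{BGM17} place normal graphs in a hierarchy of classes defined by intersections of cliques and stable sets. One of its subclasses consists of the CIS graphs, in which \emph{every} maximal clique meets \emph{every} maximal stable set. R.~Tao, M.~Yang and W.~Zang~\cite{TYZ26} recently proved that recognizing CIS graphs is coNP-complete. Their result does not address normality, where the two families may be chosen.

\subsection{Our aim}
To our knowledge, two basic questions have remained open. Is a typical graph normal? How hard is it to decide whether a given graph is normal? We answer both.
\begin{itemize}
\item For fixed $0<p<1$, with probability tending to $1$, the graph $G(n,p)$ is not normal. Moreover each of its normal induced subgraphs omits at least $n\exp(-(\ln\ln n)^{13})$ vertices (theorem~\ref{thm:random}).
\item Deciding normality is NP-complete, even for triangle-free graphs of maximum degree at most $9$ (theorem~\ref{thm:np}).
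\end{itemize}

\subsection{Our methodology}
The canonical test for a vertex is its neighbourhood, which every stable set through that vertex avoids. Avoiding a set of vertices may \emph{force} a stable set to meet another set. We use forcing in two ways.
\begin{itemize}
\item In a random graph, we start from an arbitrary clique cover and build a few sets that no stable set can meet simultaneously. Each is forced by the neighbourhoods of many vertices. Forcing is monotone, so a correlation inequality gives a vertex whose neighbourhood forces all of them.
\item In a constructed graph, we arrange that the forced sets express the consistency of a truth assignment.
\end{itemize}
The first argument combines three classical tools: the containers of D.~Kleitman and K.~Winston~\cite{KW82}, the separators of M.~Yannakakis~\cite{Yan91}, and the inequality of T.~Harris~\cite{Har60}.

\subsection{Content of the paper}
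Section~\ref{sec:visitable} restates normality in terms of visitable vertices and introduces forcing. Section~\ref{sec:forcing} extracts incompatible forced sets from a clique cover. Section~\ref{sec:random} applies this to random graphs, and section~\ref{sec:np} treats recognition. The annex recalls the two probabilistic inequalities we use and contains the proofs of four standard lemmas.

\section{Normal Graphs in Terms of Visitable Vertices}\label{sec:visitable}

Graphs are finite and simple. We write $V$ for the vertex set, $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. The empty set is both a clique and a stable set. A clique and a stable set share at most one vertex.

\subsection{Orthogonality, Behaviours}

\begin{defi}[Orthogonal, Visitability]
Let $\C$ be a family of cliques.
\begin{itemize}
\item Its {\tt orthogonal} $\C^\perp$ is the family of stable sets that meet every member of $\C$. The orthogonal of a family of stable sets is the family of cliques defined symmetrically.
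\item $\C$ is a {\tt behaviour} if $\C=\C^{\perp\perp}$.
\item A vertex is {\tt visitable} in $\C$ if it belongs to a member of $\C$ and to a member of $\C^\perp$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:normal}
A graph is normal iff it has a family of cliques in which every vertex is visitable. This family may be taken to be a behaviour.
\end{prop}
\begin{proof}
If cliques $\C$ and stable sets $\St$ witness normality, then $\St\subseteq\C^\perp$, so every vertex is visitable in $\C$. Conversely, if every vertex is visitable in $\C$, then $\C$ and $\C^\perp$ witness normality. Finally $\C\subseteq\C^{\perp\perp}$ and $\C^{\perp\perp\perp}=\C^\perp$, so $\C$ may be replaced by the behaviour $\C^{\perp\perp}$.
\end{proof}

The next example, in the spirit of the constructions of~\cite{GM18}, shows how few pairs of vertices a normal cover needs to constrain.

\begin{exa}\label{exa:tree}
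Take two vertices $x_w^0,x_w^1$ for each binary word $w$ of length less than $d$, and one vertex $z_\sigma$ for each word $\sigma$ of length $d$. There are $n=3\cdot2^d-2$ vertices. Say that a vertex is below $w$ if $w$ is a prefix of its lower index. Make $x_w^i$ adjacent to all vertices below $wi$ and to no vertex below $w(1-i)$, and decide the other pairs arbitrarily. Then
\[
K_\sigma=\{z_\sigma\}\cup\{x_w^i~;~wi\text{ prefix of }\sigma\},\qquad
S_\sigma=\{z_\sigma\}\cup\{x_w^{1-i}~;~wi\text{ prefix of }\sigma\}
\]
are a clique and a stable set, and both families cover $V$. The sets $K_\sigma$ and $S_\tau$ meet at $z_\sigma$ if $\sigma=\tau$. Otherwise they meet at $x_w^i$, where $w$ is the longest common prefix and $\sigma$ continues with $i$. So the graph is normal.

Only $2n\log_2n$ pairs at most were prescribed. Hence every graph of this order becomes normal after changing that many pairs, and limiting subgraph densities cannot detect non-normality.
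\end{exa}

\subsection{Forcing}

\begin{defi}[Forcing, Incompatibility]
Let $\C$ be a family of cliques.
\begin{itemize}
\item A set $Y\subseteq V$ {\tt forces} a set $H\subseteq V$ if every member of $\C^\perp$ that is disjoint from $Y$ meets $H$.
\item Sets $H_1,\dots,H_r$ are {\tt incompatible} if no stable set meets all of them.
\end{itemize}
\end{defi}

If $Y$ forces $H$, so does every superset of $Y$. Also, $Y$ forces $K\setminus Y$ for each $K\in\C$. The following proposition is our counterpart of the test by completion in~\cite[Section~2]{FQ18}.

\begin{prop}\label{prop:test}
A vertex $v$ belongs to no member of $\C^\perp$ iff $N(v)$ forces each set in some incompatible list.
\end{prop}
\begin{proof}
$(\Leftarrow)$ A member of $\C^\perp$ containing $v$ would be disjoint from $N(v)$, and would then meet every set in the list.

$(\Rightarrow)$ If some $S\in\C^\perp$ were disjoint from $N(v)$, then $S\cup\{v\}$ would belong to $\C^\perp$. So there is no such $S$, and $N(v)$ forces the empty set.
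\end{proof}

\begin{exa}\label{exa:pentagon}
Consider the cycle $C_5$. Enlarging the members of $\C$ can only enlarge $\C^\perp$, so we may assume that a clique cover consists of edges. Two of them are disjoint, say $\{1,2\}$ and $\{3,4\}$ on the cycle $0,1,2,3,4$. Then $N(0)=\{1,4\}$ forces $\{2\}$ and $\{3\}$, which are incompatible. So $0$ is not visitable, and $C_5$ is not normal.
\end{exa}

\section{To Obtain Incompatible Forced Sets from a Clique Cover}\label{sec:forcing}

We would like to repeat example~\ref{exa:pentagon} in a dense random graph. Two difficulties arise. A clique of the cover may have more than $\log_{1/p}n$ vertices, so we cannot expect a neighbourhood to contain most of several chosen cliques. Moreover, the cover is chosen after the graph, so it cannot be treated as independent of the edges.

We therefore work only with the few vertices that occur in many cliques of the cover. After recalling containers and separators (subsection~\ref{sub:containers}), we prove a saturation property (subsection~\ref{sub:saturation}). It says that a stable set which avoids the frequent part of one suitable clique must avoid the frequent parts of many. Such a stable set is then forced into a small set of less frequent vertices. We finally choose several of these sets so that they are incompatible (subsection~\ref{sub:incompatible}). No assumption of randomness on the graph is made in this section.

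\subsection{Containers and separators}\label{sub:containers}

\begin{defi}[Mixed graph]
Let $k\geq1$ be an integer and $0<\delta\leq1/2$. A graph is {\tt $(k,\delta)$-mixed} if, whenever $Z\subseteq V$ and $|Z|>k$, both the graph induced on $Z$ and its complement have a vertex of degree at least $\delta(|Z|-1)$.
\end{defi}

In such a graph every clique and every stable set has at most $k$ vertices.

\begin{lem}[Containers, after~\cite{KW82}]\label{lem:containers}
Let $G$ be $(k,\delta)$-mixed, let $m\geq2$, and let $h=\lceil\delta^{-1}\ln m\rceil$. For each $X\subseteq V$ with $|X|\leq m$, there is a family of at most $(m+1)^h$ subsets of $X$, each of size at most $k+h$, such that every stable set included in $X$ is included in one of them. The same holds for cliques.
\end{lem}

\begin{lem}[Separators~\cite{Yan91}]\label{lem:separators}
Let $G$ be any graph and let $m\geq1$. For each $X\subseteq V$ with $|X|\leq m$, there is a family $\T$ of at most $(m+1)^{1+\log_2m}$ subsets of $X$ with the following property. If $A\subseteq X$ is a clique, $B\subseteq X$ is a stable set and $A\cap B=\emptyset$, then some $W\in\T$ satisfies $A\subseteq W$ and $B\cap W=\emptyset$.
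\end{lem}
\begin{proof}[Proofs]
See annex~\ref{annex:trees}.
\end{proof}

\subsection{Frequent vertices, saturation}\label{sub:saturation}

For the rest of the section, $G$ is $(k,\delta)$-mixed and $k$ is large enough in terms of $\delta$. We put $\ell=\ln k$. Constants implied by $O(\cdot)$ depend only on $\delta$.

We fix a family $\C$ of cliques whose union $R$ is non-empty. For each $u\in R$ we fix a clique $K_u\in\C$ containing $u$.

\begin{defi}[Frequent vertices]
For $x\in V$ and $\lambda>0$, let
\[
P_x=\{u\in R~;~x\in K_u\},\qquad X(\lambda)=\{x\in V~;~|P_x|\geq|R|/\lambda\}.
\]
The {\tt frequent} vertices are the elements of $X_1=X(k^3)$.
\end{defi}

Since $\sum_x|P_x|=\sum_u|K_u|\leq k|R|$, we have
\begin{equation}\label{eq:size}
|X(\lambda)|\leq k\lambda.
\end{equation}
In particular $|X_1|\leq k^4$. We fix a family $\T$ given by lemma~\ref{lem:separators} for $X_1$ and write $T=|\T|$. Thus $1\leq T\leq\exp(O(\ell^2))$.

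\begin{defi}[Test]
Let $X\subseteq V$ and let $\B$ be a family of subsets of $X$. The {\tt test} $\F(X,\B)$ is the family of all $Y\subseteq X$ that include some clique which is included in no member of $\B$.
\end{defi}

A test is closed under taking supersets in $X$. It depends only on $X$, on $\B$ and on the graph induced on $X$.

\begin{defi}[Target and test of a set]
Let $U\subseteq R$ be non-empty.
\begin{itemize}
\item The {\tt target} of $U$ is
\[
H(U)=\Big\{x\in V\setminus X_1~;~|P_x\cap U|\geq\frac{|U|}{2Tk}\Big\}.
\]
\item Let $\B(U)$ be the family of those $W\in\T$ for which fewer than $|U|/(2T)$ elements $u\in U$ satisfy $K_u\cap X_1\subseteq W$. The {\tt test of} $U$ is $\F(U)=\F(X_1,\B(U))$.
\end{itemize}
\end{defi}

\begin{prop}[Saturation]\label{prop:saturation}
Let $U\subseteq R$ be non-empty.
\begin{itemize}
\item[$i)$] Every $Y\in\F(U)$ forces $H(U)$.
\item[$ii)$] At least $|U|/2-k^4$ vertices $u\in V\setminus X_1$ satisfy $N(u)\cap X_1\in\F(U)$.
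\end{itemize}
\end{prop}
\begin{proof}
$i)$ Let $A\subseteq Y$ be a clique included in no member of $\B(U)$, and let $S\in\C^\perp$ be disjoint from $Y$. Then $A$ and $S\cap X_1$ are disjoint. So some $W\in\T$ includes $A$ and is disjoint from $S$. By the choice of $A$ we have $W\notin\B(U)$. Hence the set
\[
U'=\{u\in U~;~K_u\cap X_1\subseteq W\}
\]
has at least $|U|/(2T)$ elements. For $u\in U'$, the stable set $S$ meets $K_u$ but not $K_u\cap X_1$. Therefore $U'$ is covered by the sets $P_x$ with $x\in S\setminus X_1$. As $|S|\leq k$, one of these sets contains at least $|U|/(2Tk)$ elements of $U$. The corresponding $x$ lies in $S\cap H(U)$.

$ii)$ Each member of $\B(U)$ includes $K_u\cap X_1$ for fewer than $|U|/(2T)$ elements $u\in U$, and $|\B(U)|\leq T$. So for at least $|U|/2$ elements $u\in U$, the clique $K_u\cap X_1$ is included in no member of $\B(U)$. At most $k^4$ of these elements lie in $X_1$. Each of the others satisfies $K_u\cap X_1\subseteq N(u)\cap X_1$, because $K_u$ is a clique containing $u$.
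\end{proof}

\subsection{Incompatible targets}\label{sub:incompatible}

We first choose $U$ at random so that no vertex is likely to lie in its target. A plain partition of $R$ would suffice for the vertices with $|P_x|$ much smaller than $|R|/(Tk)$. The vertices between that level and $X_1$ need more care, and we use containers to group the cliques according to which of these vertices they may contain.

\begin{prop}\label{prop:spread}
There are an integer $1\leq M\leq\exp(O(\ell^4))$ and a random set $U\subseteq R$ such that $|U|\geq|R|/(4M)$ always holds and
\[
\Pr[x\in H(U)]\leq 8/k^2\qquad\text{for every }x\in V.
\]
\end{prop}
\begin{proof}
Let $X_2=X(Tk^3)$. Then $X_1\subseteq X_2$, and $|X_2|\leq Tk^4\leq\exp(O(\ell^2))$ by~\eqref{eq:size}. Apply lemma~\ref{lem:containers} to the cliques of $X_2$, with $m=Tk^4$. Here $h=O(\ell^2)\leq k$. We obtain containers $C_1,\dots,C_M$ of size at most $2k$, with $M\leq\exp(O(\ell^4))$. Partition $R$ into possibly empty classes $R_1,\dots,R_M$ so that $K_u\cap X_2\subseteq C_j$ for all $u\in R_j$.

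Call $x\in C_j$ \emph{rare for} $j$ if $|P_x\cap R_j|<|R_j|/(4k)$. Let $U_j$ be the set of $u\in R_j$ such that $K_u$ contains no vertex rare for $j$. Since $|C_j|\leq2k$, we have $|U_j|\geq|R_j|/2$.

Call $j$ \emph{large} if $|R_j|\geq|R|/(2M)$. The large classes together have at least $|R|/2$ elements. Choose a large $j$ with probability proportional to $|R_j|$, and put $U=U_j$. Then $|U|\geq|R|/(4M)$, and each large $j$ is chosen with probability at most $2|R_j|/|R|$. We now fix $x\in V$.
\begin{itemize}
\item If $x\in X_1$, then $x$ lies in no target.
\item Suppose $x\in X_2\setminus X_1$, and let $j$ be large with $x\in H(U_j)$. Then $x\in K_u$ for some $u\in U_j$. So $x$ belongs to $C_j$ and is not rare for $j$, which gives $|R_j|\leq4k|P_x\cap R_j|$. Summing over these $j$ and using $x\notin X_1$,
\[
\Pr[x\in H(U)]\leq 8k\,\frac{|P_x|}{|R|}\leq\frac8{k^2}.
\]
\item Suppose $x\notin X_2$, and let $j$ be large with $x\in H(U_j)$. Then
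$|R_j|\leq2|U_j|\leq4Tk|P_x\cap R_j|$. Summing over these $j$ and using $x\notin X_2$,
\[
\Pr[x\in H(U)]\leq 8Tk\,\frac{|P_x|}{|R|}\leq\frac8{k^2}.\qedhere
\]
\end{itemize}
\end{proof}

\begin{prop}\label{prop:incompatible}
With $M$ as above, there are sets $U_1,\dots,U_r\subseteq R$, where $1\leq r\leq O(\ell^8)$, such that $|U_i|\geq|R|/(4M)$ for all $i$ and the targets $H(U_1),\dots,H(U_r)$ are incompatible.
\end{prop}
\begin{proof}
Let $X_3=X(8MTk)$. If $|U|\geq|R|/(4M)$ and $x\in H(U)$, then $|P_x|\geq|R|/(8MTk)$. Hence $H(U)\subseteq X_3$.

By~\eqref{eq:size} we have $|X_3|\leq8MTk^2\leq\exp(O(\ell^4))$. Apply lemma~\ref{lem:containers} to the stable sets of $X_3$, with $m=8MTk^2$. Here $h=O(\ell^4)\leq k$. We obtain $M'\leq\exp(O(\ell^8))$ containers of size at most $2k$.

Put $r=\lfloor\log_2M'\rfloor+1$, and let $U_1,\dots,U_r$ be independent copies of the random set of proposition~\ref{prop:spread}. A given container meets $H(U_i)$ with probability at most $2k\cdot8/k^2\leq1/2$. So it meets all $r$ targets with probability at most $2^{-r}<1/M'$. We may therefore fix the $U_i$ so that no container meets all the targets.

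If a stable set $S$ met all the targets, so would $S\cap X_3$, and so would a container including $S\cap X_3$. Hence the targets are incompatible.
\end{proof}

\section{Behaviours of a Random Graph}\label{sec:random}

It remains to find a vertex whose neighbourhood passes the $r$ tests at once. Each test is passed by many vertices, but these sets of vertices could be disjoint. This is what happens to the two subtrees in example~\ref{exa:tree}, where no third vertex is adjacent to both vertices at the root. We show that it cannot happen in a random graph.

We fix $0<p<1$. In $G(n,p)$ there are $n$ vertices, and each pair is an edge with probability $p$, independently of the others. We put
\[
\delta=\tfrac12\min(p,1-p),\qquad k=\lceil3\delta^{-2}\ln n\rceil,\qquad b=\lfloor n^{1/10}\rfloor .
\]

\subsection{Representative Graphs}\label{sub:representative}

For a finite set $X$, let $\mu_X$ be the law of the random subset of $X$ that contains each element independently with probability $p$.

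\begin{defi}[Representative graph]
A graph on $n$ vertices is {\tt representative} if the following holds. Let $X\subseteq V$ with $|X|\leq b$. Let $1\leq r\leq b$, and let each of $\B_1,\dots,\B_r$ be a family of at most $b$ subsets of $X$. Then $\F=\bigcap_i\F(X,\B_i)$ satisfies
\[
\Big|\,\big|\{v\in V\setminus X~;~N(v)\cap X\in\F\}\big|-n\,\mu_X(\F)\Big|\leq n^{2/3}.
\]
\end{defi}

The definition quantifies over all tests with a short description. It will thus apply to the tests of a cover, however that cover depends on the graph.

\begin{lem}\label{lem:mixed}
With probability $1-o(1)$, the graph $G(n,p)$ is $(k,\delta)$-mixed.
\end{lem}

\begin{lem}\label{lem:representative}
With probability $1-o(1)$, the graph $G(n,p)$ is representative.
\end{lem}
\begin{proof}[Proofs]
See annex~\ref{annex:random}.
\end{proof}

\subsection{Non-visitable Vertices}

\begin{prop}\label{prop:nonvisitable}
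Let $n$ be large enough in terms of $p$, and let $G$ be a $(k,\delta)$-mixed representative graph on $n$ vertices. If a family $\C$ of cliques covers at least $n/2$ vertices, then at least $n\exp(-(\ln\ln n)^{13})$ vertices belong to no member of $\C^\perp$.
\end{prop}
\begin{proof}
We use the notation of section~\ref{sec:forcing} for $\C$. Thus $|R|\geq n/2$ and $\ell=\ln\ln n+O(1)$. Take $U_1,\dots,U_r$ from proposition~\ref{prop:incompatible}, and write $\mu=\mu_{X_1}$. The numbers $|X_1|$, $T$, $M$ and $r$ are all $n^{o(1)}$, uniformly in $\C$. In particular they are at most $b$, so representativity applies to each $\F(U_i)$ and to their intersection.

\smallskip\noindent
i) \emph{Each test has large measure.} We have $|U_i|\geq n/(8M)$. By proposition~\ref{prop:saturation}~$ii)$, at least $n/(16M)-k^4$ vertices $u\notin X_1$ satisfy $N(u)\cap X_1\in\F(U_i)$. Since $G$ is representative,
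\[
\mu(\F(U_i))\geq\frac1{16M}-\frac{k^4}n-n^{-1/3}\geq\frac1{20M}.
\]

\noindent
ii) \emph{Many vertices pass all the tests.} Let $\F=\bigcap_i\F(U_i)$. Tests are closed under supersets in $X_1$, so Harris's inequality gives
\[
\mu(\F)\geq(20M)^{-r}\geq\exp(-O(\ell^{12})).
\]
Since $G$ is representative, the number of $v\notin X_1$ with $N(v)\cap X_1\in\F$ is at least
\[
n\exp(-O(\ell^{12}))-n^{2/3}\ \geq\ n\exp(-(\ln\ln n)^{13}).
\]

\noindent
iii) \emph{These vertices are not visitable.} For such a vertex $v$, proposition~\ref{prop:saturation}~$i)$ shows that $N(v)\cap X_1$, hence also $N(v)$, forces each of $H(U_1),\dots,H(U_r)$. These sets are incompatible. By proposition~\ref{prop:test}, the vertex $v$ belongs to no member of $\C^\perp$.
\end{proof}

We can now answer the first question.

\begin{thm}\label{thm:random}
Let $0<p<1$ be fixed. With probability tending to $1$ as $n\to\infty$, every normal induced subgraph of $G(n,p)$ omits at least $n\exp(-(\ln\ln n)^{13})$ vertices. In particular $G(n,p)$ is not normal, and the proportion of normal graphs among all graphs on $\{1,\dots,n\}$ tends to $0$.
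\end{thm}
\begin{proof}
By lemmas~\ref{lem:mixed} and~\ref{lem:representative}, we may assume that proposition~\ref{prop:nonvisitable} applies. Let $Z\subseteq V$ induce a normal graph, witnessed by cliques $\C$ and stable sets $\St$. If $|Z|<n/2$, the bound holds for large $n$. Otherwise $\C$ covers at least $n/2$ vertices of the whole graph. Every vertex of $Z$ belongs to a member of $\St$, and $\St\subseteq\C^\perp$. So the vertices given by proposition~\ref{prop:nonvisitable} all lie outside $Z$. The last assertion is the case $p=1/2$.
\end{proof}

The entropy characterization of normal graphs recalled in the introduction gives the following.

\begin{cor}
For almost all graphs, inequality~\eqref{eq:entropy} is strict for every nowhere vanishing distribution on the vertices.
\end{cor}

\section{Beyond Random Graphs: Recognition}\label{sec:np}

For an arbitrary graph, choosing a clique cover that passes the test of proposition~\ref{prop:test} at every vertex is as hard as satisfying a formula. Satisfiability has been encoded by clause and literal vertices in related problems, notably by W.~Zang~\cite{Zan95} for a prescribed clique or stable set. Here the cliques are not prescribed. We use the pentagon of example~\ref{exa:pentagon} to restrict their choice.

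\subsection{The graph of a formula}

C.~Tovey~\cite{Tov84} proved that satisfiability of formulas in conjunctive normal form is NP-complete when each clause has at most three literals and each variable occurs at most three times. Let $\varphi$ be such a formula. We may assume that its clauses are non-empty, that the literals of a clause have distinct variables, and that every variable occurs.

\begin{defi}[Graph of a formula]
The graph $G_\varphi$ is built as follows.
\begin{itemize}
\item Each clause $j$ has a vertex $c_j$. For each literal $\xi$ of that clause there is an {\tt occurrence} $o_{j,\xi}$, adjacent to $c_j$.
\item Two occurrences are adjacent iff their literals are opposite.
\item Each variable $z$ has a path $s_z\,a_z\,b_z\,t_z$. Its ends $s_z$ and $t_z$ are adjacent to every $c_j$ such that clause $j$ contains $z$ or $\neg z$.
\item The occurrences and the vertices $s_z,t_z$ are called {\tt anchors}. Each anchor receives its own pendant neighbour.
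\end{itemize}
\end{defi}

\begin{lem}\label{lem:graph}
$G_\varphi$ is triangle-free, has no isolated vertex, and has maximum degree at most~$9$.
\end{lem}
\begin{proof}
The neighbourhoods of $c_j$, $a_z$, $b_z$ and of the pendant vertices are stable. So a triangle would consist of anchors. The only edges between anchors join a positive occurrence to a negative one, so there is no triangle. A vertex $c_j$ has degree at most $3+6$, an anchor has degree at most $5$, and the other vertices have degree $1$ or $2$. Every vertex has a neighbour by construction.
\end{proof}

\subsection{Visitability and satisfiability}

\begin{prop}\label{prop:sound}
If $G_\varphi$ is normal, then $\varphi$ is satisfiable.
\end{prop}
\begin{proof}
Let every vertex be visitable in $\C$. We may enlarge the members of $\C$ to maximal cliques, which are edges by lemma~\ref{lem:graph}. We apply proposition~\ref{prop:test} three times, using that $Y$ forces $K\setminus Y$ for $K\in\C$.
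\begin{itemize}
\item \emph{Each edge $a_zb_z$ is in $\C$.} Otherwise $s_za_z$ and $b_zt_z$ are in $\C$, since $a_z$ and $b_z$ are covered. Let $z$ occur in clause $j$. Then $N(c_j)$ forces $\{a_z\}$ and $\{b_z\}$, which are incompatible.
\item \emph{No edge $c_js_z$ or $c_jt_z$ is in $\C$.} Suppose $c_js_z\in\C$. Since $N(t_z)$ contains $c_j$ and $b_z$, it forces $\{s_z\}$ and $\{a_z\}$, which are incompatible. The other case is symmetric.
\item Each $c_j$ is therefore covered by an edge $c_jo_{j,\xi_j}$ of $\C$, where $\xi_j$ is a literal of clause $j$. Suppose $\xi_i=z$ and $\xi_j=\neg z$. Since $N(s_z)$ contains $c_i$ and $c_j$, it forces $\{o_{i,z}\}$ and $\{o_{j,\neg z}\}$, which are incompatible.
\end{itemize}
No two of the literals $\xi_j$ are thus opposite. An assignment making them all true satisfies~$\varphi$.
\end{proof}

\begin{prop}\label{prop:complete}
If $\varphi$ is satisfiable, then $G_\varphi$ is normal.
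\end{prop}
\begin{proof}
Fix a satisfying assignment. In each clause $j$ choose a true literal, and let $o_j$ be its occurrence. The set $O$ of all the $o_j$ is stable. Let $\C$ consist of the edges $c_jo_j$, the edges $a_zb_z$ and all pendant edges. It covers $V$.

The following sets are stable and meet every edge $c_jo_j$ and every edge $a_zb_z$. In each of them, $z$ ranges over all variables.
\begin{itemize}
\item The set of all $c_j$ and all $a_z$, and the set of all $c_j$ and all $b_z$.
\item The set $O$ together with all $s_z$ and $b_z$, and the set $O$ together with all $t_z$ and $a_z$.
\item For each occurrence $o\neq o_j$ of a clause $j$, the set consisting of $o$, $o_j$, all $c_i$ with $i\neq j$, and all $a_z$.
\end{itemize}
Add to each set the pendant neighbours of the anchors that it does not contain. It remains stable and now belongs to $\C^\perp$. The listed sets cover all non-pendant vertices. The first set contains no anchor, so it receives all pendant vertices. Hence every vertex is visitable in $\C$.
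\end{proof}

\begin{thm}\label{thm:np}
Deciding whether a graph is normal is NP-complete, even for triangle-free graphs of maximum degree at most $9$.
\end{thm}
\begin{proof}
A normal cover may be reduced to one clique and one stable set for each vertex, and is then checked in polynomial time. So the problem is in NP. The graph $G_\varphi$ is computed in polynomial time, and hardness follows from lemma~\ref{lem:graph} and propositions~\ref{prop:sound} and~\ref{prop:complete}.
\end{proof}

\section{Conclusion}

A normal cover is a behaviour in which every vertex is visited, and a vertex can be visited only if the sets forced by its neighbourhood are compatible. In a dense random graph, every clique cover leaves $n^{1-o(1)}$ vertices that fail this test, although few changes of edges may suffice to obtain a normal graph. In general, finding a cover that passes the test everywhere is NP-hard.

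Three questions are not settled here. We treat only constant $p$, and the range between this case and the sparse graphs of~\cite{HPT21} remains to be described. We do not know whether the largest normal induced subgraph of $G(n,1/2)$ has $o(n)$ vertices. Finally, our reduction creates induced pentagons, so it says nothing about recognizing the graphs all of whose induced subgraphs are normal.

\appendix
\section{Annex}

\subsection{Probability: Basic Inequalities}

\begin{itemize}
\item \emph{Hoeffding's inequality}~\cite{Hoe63}. If $\Sigma$ is a sum of $q\geq1$ independent random variables with values in $\{0,1\}$, then $\Pr[\,|\Sigma-\mathbb E\Sigma|>t\,]\leq2\exp(-2t^2/q)$ for all $t>0$.
\item \emph{Harris's inequality}~\cite{Har60}. If the families $\F_1,\dots,\F_r$ of subsets of a finite set $X$ are closed under supersets in $X$, then $\mu_X(\bigcap_i\F_i)\geq\prod_i\mu_X(\F_i)$.
\end{itemize}

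\subsection{Proofs of Subsection~\ref{sub:containers}}\label{annex:trees}

Both proofs build a binary tree in which each internal node has a \emph{yes} child and a \emph{no} child. A leaf is determined by the positions of the yes steps on its branch. So if every branch has at most $m$ steps, of which at most $h$ are yes steps, then the tree has at most $(m+1)^h$ leaves.

\begin{proof}[Proof of lemma~\ref{lem:containers}]
Nodes are labelled by pairs $(I,Z)$, and the root by $(\emptyset,X)$. If $|Z|\leq k$, the node is a leaf and its container is $I\cup Z$. Otherwise fix $z\in Z$ with at least $\delta(|Z|-1)$ neighbours in $Z$. The yes child is $(I\cup\{z\},Z\setminus N[z])$, and the no child is $(I,Z\setminus\{z\})$.

Given a stable set $S\subseteq X$, follow the yes child exactly when $z\in S$. The inclusion $S\subseteq I\cup Z$ is preserved, so $S$ is included in the container of the leaf reached.

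Every step decreases $|Z|$, and a yes step multiplies it by at most $1-\delta$. After $h$ yes steps we have $|Z|\leq me^{-\delta h}\leq1\leq k$. So a branch has at most $m$ steps and at most $h$ yes steps. This bounds the number of containers, and also gives $|I\cup Z|\leq h+k$ at each leaf. For cliques, apply the result to the complement of $G$, which is also $(k,\delta)$-mixed.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:separators}]
Nodes are labelled by pairs $(W,Z)$, and the root by $(\emptyset,X)$. If $Z=\emptyset$, the node is a leaf and we put $W$ in $\T$. Otherwise fix any $z\in Z$. We define the children, together with the branch followed by a disjoint pair $(A,B)$ as in the statement.
\begin{itemize}
\item Suppose $|Z\cap N(z)|\leq|Z|/2$. The yes child is $(W\cup\{z\},Z\cap N(z))$, and the no child is $(W,Z\setminus\{z\})$. The pair follows the yes child iff $z\in A$.
\item Otherwise the yes child is $(W\cup(Z\cap N(z)),Z\setminus N[z])$, and the no child is $(W\cup\{z\},Z\setminus\{z\})$. The pair follows the yes child iff $z\in B$.
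\end{itemize}
Since $A$ is a clique, $B$ is stable and $A\cap B=\emptyset$, each step preserves the conditions $A\subseteq W\cup Z$ and $B\cap W=\emptyset$. The leaf reached thus separates $A$ from $B$. Every step decreases $|Z|$, and a yes step at least halves it. So a branch has at most $m$ steps and at most $1+\lfloor\log_2m\rfloor$ yes steps.
\end{proof}

\subsection{Proofs of Subsection~\ref{sub:representative}}\label{annex:random}

\begin{proof}[Proof of lemma~\ref{lem:mixed}]
Let $Z$ be a set of $q>k$ vertices. By Hoeffding's inequality, the edge density of $Z$ differs from $p$ by more than $\delta$ with probability at most
\[
2\exp(-\delta^2q(q-1))\leq2\exp(-\delta^2qk)\leq2n^{-3q}.
\]
There are at most $n^q$ such sets, and $\sum_{q>k}2n^{-2q}=o(1)$. So with probability $1-o(1)$, every set $Z$ of more than $k$ vertices has edge density between $\delta$ and $1-\delta$. Both the graph induced on $Z$ and its complement then have average degree at least $\delta(|Z|-1)$.
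\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:representative}]
Repeating a family does not change the intersection, so we may assume $r=b$. There are at most $(n+1)^b$ choices for $X$, and at most $(2^b+1)^b\leq2^{2b^2}$ choices for each $\B_i$. The total number of choices is at most
\[
(n+1)^b\,2^{2b^3}=\exp(O(n^{3/10})).
\]
Fix one choice and condition on the graph induced on $X$. This determines $\F$. The sets $N(v)\cap X$, for $v\notin X$, remain independent with law $\mu_X$. By Hoeffding's inequality, the number of them that lie in $\F$ differs from $(n-|X|)\mu_X(\F)$ by more than $n^{2/3}/2$ with probability at most $2\exp(-n^{1/3}/2)$. For large $n$, replacing $n-|X|$ by $n$ adds an error of at most $b\leq n^{2/3}/2$. Since $3/10<1/3$, a union bound over all choices proves the lemma.
\end{proof}

\end{document}
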